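# Optimal sharing of nonlocality and teleportation over long distance using coded optical hybrid states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Entanglement swapping with hybrid states of one qubit and one coherent pulse heralds a Bell pair with probability $P\approx\tau\epsilon$, where $\tau$ is the transmittance of one arm and $\epsilon$ the infidelity. We entangle an $n$-qubit register with a train of weak coherent pulses whose signs form a codeword of a linear code. The middle station is still a beam splitter and two detectors. An explicit code gives $P>0.36\,\tau$ with $\epsilon<2^{-n}$. At this fixed probability, the Bell-CHSH deficit and the teleportation error therefore fall exponentially with $n$, whereas parallel repetition of known schemes reduces them as $1/n$. General codes reach $P=(2-o(1))\,n\tau/\log_2(1/\epsilon)$ for $n\gg\log_2(1/\epsilon)\gg1$. We prove that at long distance this is optimal, including the constant 2, among all single-round protocols with $n$-qubit nodes, whatever light, middle measurement and classical communication they use.

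## I. Introduction

Violation of the Clauser-Horne-Shimony-Holt (CHSH) inequality [1] and quantum teleportation [2] both call for a good entangled pair between distant laboratories. In optical fiber, such a pair is usually heralded by a station placed midway. If a single detected photon suffices, the success probability scales with the transmittance $\tau$ of one arm, as in twin-field key distribution [3].

Optical hybrid states, which entangle a qubit with a coherent state, achieve this scaling [4,5]. Bera, Bose, Jeong and Majumdar [6] analyzed them for Bell tests and teleportation over hundreds of kilometers. They found a tension between quality and probability. The amplitude that makes a click likely also lets the lost light dephase the qubits, so that $P\approx\tau\epsilon$ at small infidelity $\epsilon$.

This tension is common to the known single-photon schemes. Azuma, Imoto and Koashi [7] determined the optimal trade-off for one qubit per node, coherent-state transmission and a single type of error. The single-click protocol [8] gives $P\approx2\tau\epsilon$. Two-click protocols [9,10] remove the error, but within one round their probability is of order $\tau^2$.

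When a pair is to be delivered, the retained qubits must wait for the herald. The size of the node's memory then limits what one round can achieve, and this has motivated several forms of multiplexing [11–13]. The benchmark for $n$ qubits per node is to run $n$ single-click attempts in parallel, which gives $P\approx2n\tau\epsilon$.

In this article we show that $n$ qubits can do much better, and we determine how much better. We let each of many weak pulses carry one parity of the register. The lost photons then leave a syndrome in the register, which is decoded once the station has named the successful pulse. For $n\gg\log_2(1/\epsilon)\gg1$, the best probability at long distance turns out to be

$$P\simeq\frac{2n\tau}{\log_2(1/\epsilon)} .$$

This exceeds the parallel single-click benchmark by the factor $1/[\epsilon\log_2(1/\epsilon)]$. The matching upper bound places no restriction on the energy, the number of modes or the station.

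Several ingredients come from earlier work. Khabiboulline *et al.* [14] store the arrival time of one photon in logarithmically many qubits for telescope arrays. Our simplest code is a coherent-state counterpart of their memory, used for emission. Codewords are written in the signs of coherent pulses in quantum fingerprinting [15], and such pulses have been proposed as parity probes [16]. Identifying errors by random parities is the idea of hashing [17]. Squashed entanglement has been used to bound key repeaters [18], and Ref. [7] also merges the station with one of the parties. To our knowledge, the coded swapping protocol, the reweighting argument behind the upper bound, and the resulting law are new.

Section II describes the protocol. Section III relates the shared state to Bell violation and teleportation. Section IV states the results, and Sec. V discusses their scope. The proofs are in the appendices. Throughout, $\log$ is to base 2.

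## II. Protocol

Fix nonzero vectors $h_1,\dots,h_M\in\mathbb F_2^n$ and a real amplitude $\alpha$. The coded hybrid state of $n$ qubits and $M$ pulses is

$$|\psi\rangle=2^{-n/2}\sum_{x\in\mathbb F_2^n}|x\rangle\bigotimes_{j=1}^M\big|(-1)^{h_j\cdot x}\alpha\big\rangle . \tag{1}$$

Its mean photon number is $\mu=M\alpha^2$. For $n=M=1$ it is the state of Ref. [6], with $|0\rangle,|1\rangle$ the two polarizations. The register may also be a single photon in $2^n$ modes.

We write $Z^h|x\rangle=(-1)^{h\cdot x}|x\rangle$ and use the conjugate basis $|\bar s\rangle=Z^s|+\rangle^{\otimes n}$, in which $Z^h|\bar s\rangle=|\overline{s+h}\rangle$. A pattern $u\in\mathbb F_2^M$ of Hamming weight $|u|$ has the syndrome $s(u)=\sum_iu_ih_i$. For a chosen integer $t\ge0$, define the lists

$$\mathcal L_j=\{s(u):\ |u|\le t,\ u_j=0\}. \tag{2}$$

- **Step 1 – channel transmission.** Alice and Bob each prepare state (1), keep the register and send the pulses to Charlie, who sits midway. For a lab separation of $L_{ab}$ km and a loss of 0.2 dB/km, each arm has transmittance $T=10^{-0.01L_{ab}}$. We absorb the efficiency $\eta_0$ of Charlie's detectors by setting $\tau=\eta_0T$.

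- **Step 2 – swapping measurement.** Charlie mixes the two trains on a balanced beam splitter and counts photons at both outputs. If he sees exactly one photon in total, he announces its slot $j$ and its output, sum ($+$) or difference ($-$). Otherwise the round fails.

- **Step 3 – decoding.** Alice measures in which subspace $\mathrm{span}\{|\bar s\rangle,|\overline{s+h_j}\rangle\}$ her register lies. If neither $s$ nor $s+h_j$ is in $\mathcal L_j$, she aborts. Otherwise she takes as her guess $\hat s$ one of them that is, and maps $|\bar{\hat s}\rangle\mapsto|+\rangle$ and $|\overline{\hat s+h_j}\rangle\mapsto|-\rangle$. Bob does the same, and then applies $\sigma_x$ if the output was $+$.

Let $P$ be the probability that Charlie succeeds and nobody aborts. Appendix A shows that the shared state is then

$$\rho=(1-R)|\Psi^-\rangle\langle\Psi^-|+R\,|\Psi^+\rangle\langle\Psi^+|,\qquad |\Psi^\pm\rangle=\frac{|01\rangle\pm|10\rangle}{\sqrt2}. \tag{3}$$

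Here $R$ is the conditional probability that exactly one party guesses the syndrome of its lost photons wrongly. The state has the same form as in Ref. [6], and coding changes only $P$ and $R$.

## III. Bell nonlocality and teleportation

We call $\epsilon=1-\langle\Psi^-|\rho|\Psi^-\rangle$ the infidelity of a pair, so that $\epsilon=R$ for state (3). This section shows that $\epsilon$ controls both tasks in both directions.

### A. Bell violation

By the Horodecki criterion [19], state (3) has the CHSH value

$$\mathcal B=2\sqrt{1+(1-2R)^2}\ \ge\ 2\sqrt2\,(1-R). \tag{4}$$

Conversely, a large violation implies a good pair, whatever the state and measurements [20]. After a local dilation, Jordan's lemma splits each party's two observables into qubit blocks. On each pair of blocks, the CHSH operator has a maximally entangled eigenbasis with eigenvalues $\pm\nu_1,\pm\nu_2$, where $\nu_1\ge\nu_2\ge0$ and $\nu_1^2+\nu_2^2=8$. Hence $\nu_1\le2\sqrt2$ and $\nu_2\le2$.

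The parties can measure and exchange the block labels and rotate the top eigenvector into the singlet. The resulting pair obeys $\mathcal B\le2\sqrt2(1-\epsilon)+2\epsilon$, that is,

$$\epsilon\le\frac{2\sqrt2-\mathcal B}{2\sqrt2-2}. \tag{5}$$

### B. Teleportation of an unknown qubit

Standard teleportation with a pair of infidelity $\epsilon$ has the average fidelity [21]

$$F_{\rm av}=1-\tfrac23\epsilon . \tag{6}$$

Conversely, any teleportation channel with average fidelity $F_{\rm av}$, applied to half of a local singlet, yields a pair with $\epsilon=\frac32(1-F_{\rm av})$ [21].

## IV. Results

### A. An explicit code against transmission losses

The simplest choice uses every nonzero parity once. This is the simplex code.

**Theorem 1.** *Let $d=2^n$, let $h_1,\dots,h_{d-1}$ be all the nonzero vectors, and let $t=0$. With $w=e^{-d(1-\tau)\alpha^2}$,*

$$P=2\tau\mu\,e^{-2\tau\mu}\Big[w+\frac{2(1-w)}d\Big]^2,\qquad 1-2R=\Big[1+\frac2d\Big(\frac1w-1\Big)\Big]^{-2}. \tag{7}$$

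*For every $\tau\le1/3$, the choice $w=2/3$ gives $P>0.36\,\tau$ and $R<2^{-n}$.*

For $n=1$, Eq. (7) reduces to $P=2\tau\alpha^2e^{-2\tau\alpha^2}$ and $1-2R=e^{-4(1-\tau)\alpha^2}$. These are the formulas of Ref. [6], with both detectors counted.

For larger $n$, a photon lost from any slot other than $j$ is noticed, because it moves the register out of the accepted subspace. Only a fraction of order $1/d$ of the losses goes unnoticed. The train can therefore carry a photon number of order one and still give a very good pair.

Table I compares schemes at equal heralding probability. The entries follow by substitution in Eqs. (4), (6) and (7). For the single-click protocol we use the leading order in $\tau$, where $P=2n\tau\epsilon$ and $\mathcal B=2\sqrt2(1-\epsilon)$.

**Table I.** Pair quality at $L_{ab}=250$ km, $\eta_0=0.9$ and $P\approx0.36\,\tau\approx10^{-3}$, with ideal local operations.

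| Scheme | Qubits per node | Pulses per node | $\epsilon$ | $\mathcal B$ | $F_{\rm av}$ |
|---|---|---|---|---|---|
| Hybrid state [6] | 1 | 1 | 0.26 | 2.225 | 0.829 |
| Single click [8] | 1 | 1 | 0.18 | 2.319 | 0.880 |
| Parallel single click | 10 | 10 | 0.018 | 2.778 | 0.988 |
| Theorem 1 | 10 | 1023 | $9.8\times10^{-4}$ | 2.826 | 0.99935 |
| Parallel single click | 16 | 16 | 0.011 | 2.797 | 0.9925 |
| Theorem 1 | 16 | 65535 | $1.5\times10^{-5}$ | 2.8284 | 0.99999 |

To match the ten-qubit coded scheme, parallel single click would need about 185 qubits per node.

### B. Codes that identify many lost photons

The simplex code aborts whenever it notices a loss, so its $P/\tau$ stays bounded as $n$ grows. Decoding up to $t$ losses removes this ceiling. From now on we write $\ell=\log(1/\epsilon)$.

**Theorem 2.** *Let $\ell\ge6$, and suppose that $t=\lfloor n/(\ell+4)\rfloor-1\ge1$. For every $\tau$ there are an amplitude and a code with $M=\lceil4t/\epsilon\rceil$ pulses such that $R\le\epsilon$ and*

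$$P\ge\tfrac8{27}\,\tau t\,e^{-2\tau t}. \tag{8}$$

*If $t\ge27$, they can be chosen such that $R\le\epsilon$ and*

$$P\ge2\tau t\,(1-t^{-1/3})^3\,e^{-2\tau t}. \tag{9}$$

Each lost photon thus costs about $\ell$ qubits of memory. Each emitted photon, from either side, contributes about $\tau$ to the heralding probability.

### C. The limit for all protocols

A *single-round protocol with $n$-qubit nodes* has the following form.

1. Alice and Bob each prepare an arbitrary state of $n$ qubits and finitely many optical modes. They may share randomness and keep unlimited classical records of the preparation.
2. The modes reach Charlie through pure-loss channels of transmittance $\tau$.
3. The three parties perform any local operations and classical communication (LOCC). With probability $P$ they declare success, and Alice and Bob then hold one qubit each.

In particular, Charlie may make any joint measurement on all the light. Define

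$$g(\epsilon)=-\epsilon\log\frac\epsilon3-(1-\epsilon)\log(1-\epsilon),\qquad \lambda=\frac12-\sqrt\epsilon,\qquad G_\epsilon=\frac{\lambda}{g(\epsilon)} . \tag{10}$$

**Theorem 3.** *Let $\tau\le1/2$ and $\ell\ge6$. Every single-round protocol with $n$-qubit nodes and infidelity at most $\epsilon$ satisfies*

$$P\le\frac{n\tau}{1-\tau}\;\frac{1+G_\epsilon\,\delta}{\lambda\log G_\epsilon},\qquad \delta=\min\big\{\tau\bar N,\ 3.1\cdot2^n(2n\tau)^{1/4}\big\}, \tag{11}$$

*where $\bar N$ is the mean number of photons that Bob emits.*

The second entry of the minimum does not involve the energy. Hence $\delta\to0$ as $\tau\to0$ for all protocols, even if they use brighter light at larger distance.

The idea of the proof is as follows. Bob's link is nearly separable, so about half of the weight of a good pair must come from the rare entangled part of that link. Bob and Charlie together could imitate the link with this part amplified by a factor of about $1/\epsilon$. Every success would then give them about $\ell/2$ ebits with Alice. By monogamy, Alice's link holds at most about $n\tau$ ebits.

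Let $P^*(\tau,n,\epsilon)$ be the supremum of $P$ over all protocols in Theorem 3. Let $\Gamma_-$ and $\Gamma_+$ be the lower and upper limits of $P^*/\tau$ as $\tau\to0$. Theorems 1–3 combine into our main result.

**Theorem 4.** *For $6\le\ell\le n$,*

$$\frac{n}{17\,\ell}\le\Gamma_-\le\Gamma_+\le\frac{12\,n}{\ell}. \tag{12}$$

*As $\ell\to\infty$ and $n/\ell\to\infty$,*

$$\Gamma_\pm=(2+o(1))\,\frac n\ell . \tag{13}$$

*The lower bounds are attained by the coded hybrid states of Sec. II.*

By Sec. III, Eq. (13) also holds when $\epsilon$ is replaced by the CHSH deficit $2\sqrt2-\mathcal B$ or by the teleportation error $1-F_{\rm av}$, since a constant factor shifts $\ell$ by a constant. Equivalently, at long distance and at $P=\gamma\tau$ with $1\ll\gamma\ll n$, the smallest possible value of either quantity is $2^{-(2+o(1))n/\gamma}$.

### D. Effect of detection inefficiency

Charlie's inefficiency is already contained in $\tau$. In Theorem 1 it lowers the probability, while the bound $R<2^{-n}$ is unaffected.

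Reference [6] accounts for lossy final analyzers by multiplying $\mathcal B$ and $F_{\rm av}$ by $\eta_0^2$. If Step 3 is ideal, that treatment applies unchanged to state (3). In the setting of Table I, it gives the CHSH value $1.80$ for the uncoded state, which is no violation, and $2.29$ for the ten-qubit code.

## V. Conclusions

We have determined how well nonlocality and teleportation can be shared in one round of swapping with bounded memory. The error need not be proportional to the heralding probability per qubit. It can be exponentially small in the inverse of that quantity, and no smaller. Coherent pulses, a beam splitter and two photon counters attain the optimal exponent.

The gain is per round and per stored qubit. It is paid for with more pulses, about $4n/(\epsilon\ell)$ in Theorem 2, and the rate per pulse is not improved. The scheme therefore helps when the pair must be kept until the herald arrives, as in teleportation. It gives no advantage in a Bell test where every qubit is measured at once. Protocols that store pairs over many rounds for distillation [10], or that place a source in the middle [22], lie outside our model.

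We have assumed ideal registers and gates, stable phases and no dark counts. The codes of Theorem 2 are obtained by an existence argument. Finding efficient circuits for them, allowing for gate noise, and determining the exact constant at fixed $n/\ell$ remain open problems.

## Appendix A: The shared state

Equal inefficiencies of Charlie's detectors commute with the beam splitter, so we treat them as channel loss. Pulse $i$ leaves the coherent state $|\pm\sqrt{1-\tau}\,\alpha\rangle$ in the environment, with sign $(-1)^{h_i\cdot x}$. Tracing it out multiplies $|x\rangle\langle x'|$ by $e^{-2(1-\tau)\alpha^2}$ when $h_i\cdot x\ne h_i\cdot x'$, and by 1 otherwise. This is the same as applying $Z^{h_i}$ with probability

$$q=\tfrac12\big(1-e^{-2(1-\tau)\alpha^2}\big)\le\alpha^2 . \tag{A1}$$

These errors are independent across slots and parties.

For register values $x$ and $y$, the outputs of slot $i$ are coherent states with amplitudes $\sqrt{\tau/2}\,\alpha\,[(-1)^{h_i\cdot x}\pm(-1)^{h_i\cdot y}]$. Their total mean photon number over all slots is $2\tau\mu$, whatever $x$ and $y$. One photon in output $\pm$ of slot $j$, with vacuum elsewhere, therefore has the Kraus operator

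$$K_{j,\pm}=\sqrt{\tau/2}\;\alpha\,e^{-\tau\mu}\big(Z_A^{h_j}\pm Z_B^{h_j}\big), \tag{A2}$$

acting on the initial register state $|\bar0\rangle|\bar0\rangle$.

All these operators commute. Let Alice's and Bob's error patterns be $u$ and $u'$, with syndromes $s=s(u)$ and $s'=s(u')$. The heralded vector is

$$\sqrt{\tau/2}\;\alpha\,e^{-\tau\mu}\big(|\overline{s+h_j}\rangle|\overline{s'}\rangle\pm|\bar s\rangle|\overline{s'+h_j}\rangle\big). \tag{A3}$$

Since $h_j\ne0$, its squared norm is $\tau\alpha^2e^{-2\tau\mu}$ for all $u$, $u'$, $j$ and both signs. Charlie thus succeeds with probability $2\tau\mu e^{-2\tau\mu}$. Given success, $j$ is uniform and independent of $u$ and $u'$.

The measurement of Step 3 does not disturb (A3). If both guesses are right, the qubits are in the state $|-\rangle|+\rangle\pm|+\rangle|-\rangle$, up to normalization. For the sign $-$ this is $|\Psi^-\rangle$, and for the sign $+$ it becomes $|\Psi^-\rangle$ after Bob's $\sigma_x$. A wrong guess exchanges $|+\rangle$ and $|-\rangle$, so it acts as $\sigma_z$. One wrong guess gives $|\Psi^+\rangle$, and two give $|\Psi^-\rangle$ again. This proves Eq. (3).

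Given $j$, let $a_j$ be the probability that one party accepts, and $b_j$ the probability that it accepts with a wrong guess. Then

$$P=\frac{2\tau\mu e^{-2\tau\mu}}M\sum_ja_j^2,\qquad R=\frac{\sum_j2b_j(a_j-b_j)}{\sum_ja_j^2}. \tag{A4}$$

## Appendix B: Performance of the codes

### 1. Proof of Theorem 1

For each $x\ne0$, exactly $d/2$ of the vectors $h_i$ have $h_i\cdot x=1$. Hence $\mathbb E\,(-1)^{x\cdot s(u)}=(1-2q)^{d/2}=w$. Fourier inversion gives

$$\Pr[s=0]=\frac{1+(d-1)w}d,\qquad \Pr[s=h_j]=\frac{1-w}d .$$

As $\mathcal L_j=\{0\}$, we have $b_j=(1-w)/d$ and $a_j=w+2b_j$. Equation (A4) then gives the stated $P$, and $1-2R=(1-2b_j/a_j)^2=(w/a_j)^2$. This is Eq. (7).

For $w=2/3$ we get $1-2R=(1+1/d)^{-2}>1-2/d$, so $R<1/d$. Put $\theta=\tau/(1-\tau)$. Then $\mu=(1+\theta)(1-1/d)\ln\frac32$, and

$$\frac P\tau\ge\frac89\ln\frac32\cdot\Big(1-\frac1d\Big)\Big(1+\frac1d\Big)^2\cdot(1+\theta)\,e^{-2\theta\ln(3/2)} .$$

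The factor in $d$ is at least 1 for $d\ge2$. The factor in $\theta$ is at least 1 for $\theta\le1/2$, because its logarithm is concave and vanishes at $\theta=0$ and $\theta=1/2$. Finally, $\frac89\ln\frac32>0.36$. ∎

### 2. Proof of Theorem 2

Let $a=\Pr[\,|u|\le t\,]$ and $\mathcal V=\sum_{r\le t}\binom Mr$. Let $u^{(j)}$ be $u$ with its $j$th entry set to zero, and put $s_0=s(u^{(j)})$.

The measured pair of labels is $\{s_0,s_0+h_j\}$, so acceptance does not depend on $u_j$. A party accepts whenever $|u^{(j)}|\le t$, hence $a_j\ge a$. On acceptance it guesses $s_0$ unless $s_0+h_j\in\mathcal L_j$, and $s_0$ is the right guess when $u_j=0$. Therefore

$$b_j\le qa_j+c_j,\qquad c_j=\Pr[s_0+h_j\in\mathcal L_j].$$

Choose the $h_i$ independently and uniformly among the nonzero vectors. Fix $u$ and a pattern $v$ with $v_j=0$. The vector $s(u^{(j)}+v)$ is independent of $h_j$, so it equals $h_j$ with probability at most $1/(2^n-1)$. A union bound over $v$ shows that the expectation of $c_j$ is at most $\mathcal V/(2^n-1)$. Some code therefore has $M^{-1}\sum_jc_j\le\mathcal V/(2^n-1)$. For that code, Eq. (A4) gives

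$$P\ge2\tau\mu\,e^{-2\tau\mu}a^2,\qquad R\le2\alpha^2+\frac{2\mathcal V}{(2^n-1)\,a^2}. \tag{B1}$$

Take $M=\lceil4t/\epsilon\rceil$ and $\mu\le t$, so that $2\alpha^2\le\epsilon/2$. We have $\mathcal V\le(eM/t)^t\le(16/\epsilon)^t$. The choice of $t$ gives $2^n\ge(16/\epsilon)^{t+1}$, hence $\mathcal V/(2^n-1)\le\epsilon/(16-\epsilon)$. It follows that $R\le\epsilon$ whenever $a\ge2/3$.

The weight $|u|$ has mean and variance at most $\mu$. For $\mu=t/3$, Markov's inequality gives $a\ge2/3$, and Eq. (8) follows. For $t\ge27$ and $\mu=t-t^{2/3}$, Chebyshev's inequality gives $a\ge1-t^{-1/3}\ge2/3$, and Eq. (9) follows. ∎

## Appendix C: Swapping with a nearly separable link

We use four published properties of the squashed entanglement $E_{\rm sq}$ of finite-dimensional states. Here $S$ is the von Neumann entropy.

1. $E_{\rm sq}$ is nonnegative and does not increase on average under LOCC [23].
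2. $E_{\rm sq}(A{:}B)\ge S(B)-S(AB)$. Indeed, $E_{\rm sq}$ bounds the distillable entanglement [23], which obeys the hashing inequality [24].
3. If $\rho_{AC}$ is the marginal on every pair $AC_i$ of some state of $AC_1\cdots C_k$, then $E_{\rm sq}(A{:}C)\le k^{-1}\log\dim A$. This follows from monogamy [25]; see also Ref. [26].
4. If $E_{\rm sq}(\rho)\le E$, there is a separable state $\sigma$ with $\|\rho-\sigma\|_1\le3.1\,m\,E^{1/4}$, where $m$ is the dimension of either subsystem [26].

For a pure state $|\beta\rangle_{BD}$, let $1-\delta(\beta)$ be its largest squared Schmidt coefficient. For a mixed state, let $\delta(\rho_{BD})$ be the minimum of $\sum_zp_z\delta(\beta_z)$ over its pure-state decompositions. This is the geometric measure of entanglement. For $G\ge1$, define

$$\varphi(G)=(1+G)\log(1+G)-G\log G,\qquad f_G(\epsilon)=\big(\tfrac12-\sqrt\epsilon\big)\varphi(G)-G\,g(\epsilon).$$

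We have $\varphi(G)\ge1+\log G$. The function $f_G$ is convex on $[0,1]$ and decreasing on $[0,3/4]$.

**Lemma 1.** *Let Alice hold $A$, Bob hold $B$ and Charlie hold $CD$ of a finite-dimensional state $\rho_{AC}\otimes\rho_{BD}$. Suppose that an LOCC protocol heralds, with probability $P$, a pair of infidelity $\epsilon$ between Alice and Bob. Then for every $G\ge1$,*

$$P\,f_G(\epsilon)\le\big[1+(G-1)\,\delta(\rho_{BD})\big]\,E_{\rm sq}(\rho_{AC}). \tag{C1}$$

*Proof.* Both $P$ and $P\epsilon$ are linear in $\rho_{BD}$, and $f_G$ is convex. It therefore suffices to treat a pure state $|\beta\rangle_{BD}$. Separating its largest Schmidt term, we write

$$|\beta\rangle=\sqrt{1-\delta}\,|b\rangle|\phi\rangle+|\beta_\perp\rangle,\qquad \|\beta_\perp\|^2=\delta=\delta(\beta).$$

*Refinement.* Split every outcome of the protocol into single Kraus operators, and measure every system that is discarded. Each successful branch $o$ then has a Kraus operator

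$$K_o=A_o\otimes B_o\otimes\langle\chi_o|_{CD},$$

where $A_o$ and $B_o$ map into qubits. Let $\omega_o$ be its unnormalized output, with trace $p_o$ and infidelity $\epsilon_o$. Then $\sum_op_o=P$ and $\sum_op_o\epsilon_o=P\epsilon$.

Choose a basis $|0_o\rangle,|1_o\rangle$ of Bob's qubit with $\langle1_o|B_o|b\rangle=0$. As operators on $AC$,

$$\langle1_o|K_o|\beta\rangle=\langle1_o|K_o|\beta_\perp\rangle . \tag{C2}$$

*Reweighting.* Regard Bob and Charlie as one party, who shares only $\rho_{AC}$ with Alice. Using a flag qubit $Q$, this party prepares locally the state

$$\mathcal N^{-1/2}\big(|\beta\rangle|0\rangle_Q+\sqrt{G-1}\,|\beta_\perp\rangle|1\rangle_Q\big),\qquad \mathcal N=1+(G-1)\delta .$$

The protocol is run with this state in place of $|\beta\rangle$. In a successful branch $o$, the merged party finally applies the filter

$$|0_o\rangle\langle0_o|\otimes\langle0|_Q+|1_o\rangle\langle1_o|\otimes\frac{\langle0|_Q+\sqrt{G-1}\,\langle1|_Q}{\sqrt G},$$

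which has norm one. By Eq. (C2), the unnormalized output is

$$\mathcal N^{-1}\Lambda_o\omega_o\Lambda_o,\qquad \Lambda_o=|0_o\rangle\langle0_o|+\sqrt G\,|1_o\rangle\langle1_o| .$$

For a positive operator $\omega$, put $\hat S(\omega)=(\mathrm{Tr}\,\omega)\,S(\omega/\mathrm{Tr}\,\omega)$. The modified protocol is LOCC on $\rho_{AC}$, so properties 1 and 2 give

$$\sum_o\big[\hat S(\Lambda_o\omega_o^B\Lambda_o)-\hat S(\Lambda_o\omega_o\Lambda_o)\big]\le\mathcal N\,E_{\rm sq}(\rho_{AC}), \tag{C3}$$

where $\omega_o^B$ is Bob's marginal.

*Entropy estimates.* The function $\hat S$ is nonnegative, concave and homogeneous of degree one. Hence $\omega\le\omega'$ implies $\hat S(\omega)\le\hat S(\omega')$.

The state $\omega_o/p_o$ lies within trace distance $\sqrt{\epsilon_o}$ of the singlet, so $\omega_o^B\ge p_o(\frac12-\sqrt{\epsilon_o})\,I$. Since $\hat S(\Lambda_o^2)=\varphi(G)$,

$$\hat S(\Lambda_o\omega_o^B\Lambda_o)\ge p_o\big(\tfrac12-\sqrt{\epsilon_o}\big)\varphi(G).$$

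This inequality holds trivially when the bracket is negative.

Next, $\Lambda_o\omega_o\Lambda_o$ has the same spectrum as $\sqrt{\omega_o}\,\Lambda_o^2\sqrt{\omega_o}$, which is at most $G\omega_o$. Dephasing in the Bell basis cannot lower the entropy, so $S(\omega_o/p_o)\le g(\epsilon_o)$. Therefore

$$\hat S(\Lambda_o\omega_o\Lambda_o)\le G\,p_o\,g(\epsilon_o).$$

The left side of Eq. (C3) is thus at least $\sum_op_of_G(\epsilon_o)$. By convexity this is at least $Pf_G(\epsilon)$. ∎

## Appendix D: The bound for lossy links

### 1. Proof of Theorem 3

Assume first that the emitted photon numbers are bounded, so that all systems are finite-dimensional. Condition on the shared randomness and the classical records. After transmission, the state has the form $\rho_{AC}\otimes\rho_{BD}$.

Let $k=\lfloor1/\tau\rfloor$. A passive splitter can divide every mode among $k$ ports, each of transmittance $\tau$, and each port reproduces the channel output. Property 3 then gives

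$$E_{\rm sq}(\rho_{AC}),\ E_{\rm sq}(\rho_{BD})\ \le\ \frac nk\ \le\ \frac{n\tau}{1-\tau}\ \le\ 2n\tau . \tag{D1}$$

To bound $\delta(\rho_{BD})$ we use its relation to the fidelity [27]. Let $\sigma=\sum_zr_z|\pi_z\rangle\langle\pi_z|$ be a mixture of product vectors whose squared fidelity with $\rho_{BD}$ is $\mathcal F$. By Uhlmann's theorem, $\rho_{BD}$ has a purification $\sum_z\sqrt{p_z}|\beta_z\rangle|z\rangle$ whose overlap with $\sum_z\sqrt{r_z}|\pi_z\rangle|z\rangle$ is $\sqrt{\mathcal F}$. The Cauchy–Schwarz inequality gives

$$\mathcal F\le\sum_zp_z|\langle\pi_z|\beta_z\rangle|^2\le1-\delta(\rho_{BD}).$$

We make two choices of $\sigma$.

- Let $\sigma$ be the normalized projection of $\rho_{BD}$ onto the vacuum of $D$. Then $\mathcal F$ is at least the probability of that vacuum, so $\delta(\rho_{BD})\le\tau\bar N$.
- Let $\sigma$ be the state from property 4. Since $1-\mathcal F\le\|\rho_{BD}-\sigma\|_1$, Eq. (D1) gives $\delta(\rho_{BD})\le3.1\cdot2^n(2n\tau)^{1/4}$.

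Now apply Lemma 1 and average over the records, using the convexity of $f_G$. With $\delta$ as in Eq. (11),

$$P\,f_G(\epsilon)\le(1+G\delta)\,\frac{n\tau}{1-\tau}. \tag{D2}$$

For unbounded photon numbers, replace each emitted state by its normalized projection onto at most $N_0$ photons. This does not raise $\bar N$, and both $P$ and $P\epsilon$ converge as $N_0\to\infty$. So Eq. (D2) holds in general. Because $f_G$ is decreasing, it also holds when $\epsilon$ is only an upper bound on the infidelity.

For $\ell\ge6$ we have $\lambda\ge3/8$ and $g(\epsilon)\le\epsilon\log(3e/\epsilon)\le\epsilon(\ell+3.03)$. Hence

$$\log G_\epsilon\ge\ell-1.42-\log(\ell+3.03)\ge0.23\,\ell . \tag{D3}$$

In particular $G_\epsilon>1$. Choosing $G=G_\epsilon$ gives $f_G(\epsilon)\ge\lambda(1+\log G)-\lambda=\lambda\log G$. Equation (11) follows from Eq. (D2). ∎

### 2. Proof of Theorem 4

At fixed $n$ and $\epsilon$, Eq. (11) gives $\Gamma_+\le n/(\lambda\log G_\epsilon)$. By Eq. (D3) and $\lambda\ge3/8$, this is at most $12n/\ell$. As $\ell\to\infty$, it is at most $(2+o(1))n/\ell$.

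For the lower bound, note that $\ell+4\le5\ell/3$.

- If $\ell\le n<2(\ell+4)$, Theorem 1 gives $R<2^{-n}\le\epsilon$ and $\Gamma_-\ge0.36>n/(10\ell)$.
- If $n\ge2(\ell+4)$, then $t\ge n/[3(\ell+4)]\ge n/(5\ell)$. Equation (8) gives $\Gamma_-\ge8n/(135\ell)>n/(17\ell)$.

Finally, let $\ell\to\infty$ and $n/\ell\to\infty$. Then $t=(1-o(1))n/\ell\to\infty$, and Eq. (9) gives $\Gamma_-\ge(2-o(1))n/\ell$. ∎
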